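\documentclass[11pt,letterpaper]{amsart}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\usepackage{hyperref}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\um}{\underline{u}}
\allowdisplaybreaks

\begin{document}
\title{Total Q-curvature and the minimum of the conformal factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of M. Li's sharp bounds for the total Q-curvature of a conformal metric on $\mr^n$ whose scalar curvature is non-negative near infinity. The bounds are read off from the decay of the minimum of the conformal factor on large balls. Normal metrics are not used, and the inequality of Chang, Qing and Yang is proved along the way. We also obtain short proofs of Li's theorems on four-manifolds with simple ends and on the conformal mass.
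\end{abstract}

\maketitle

\section{Introduction}

By the work of Cohn-Vossen \cite{CV} and Huber \cite{Hu}, the Gauss-Bonnet formula survives on a complete open surface $(M,g)$ with integrable Gaussian curvature as the inequality
$$\int_MK_g\,\ud\mu_g\leq 2\pi\chi(M).$$
In higher even dimensions, Branson's Q-curvature can take the place of $K_g$. Throughout the paper, $n\geq4$ is even and $g=e^{2u}|dx|^2$ is a smooth conformal metric on $\mr^n$, except where four-manifolds are discussed. Its Q-curvature is determined by
$$(-\Delta)^{\frac n2}u=Qe^{nu}.$$
The metric has \emph{finite total Q-curvature} when $Qe^{nu}\in L^1(\mr^n)$, and we then write
$$\alpha_0:=\frac1{\gamma_n}\int_{\mr^n}Qe^{nu}\,\ud x,\qquad \gamma_n:=\frac{(n-1)!\,|\ms^n|}{2}.$$
A condition holds \emph{near infinity} if it holds off some compact set. The following analogue of the Cohn-Vossen inequality is due to Chang, Qing and Yang for $n=4$, and to Fang and Ndiaye-Xiao in higher dimensions.

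\begin{theorem}\label{thm:CQY}(See \cite{CQY}, \cite{Fa}, \cite{NX})
If $g$ is complete, has finite total Q-curvature, and has scalar curvature $R_g\geq0$ near infinity, then $\alpha_0\leq1$.
\end{theorem}

Li discovered that the scalar curvature also bounds $\alpha_0$ from below. Our purpose is to give a simpler proof of his main theorem, which contains Theorem \ref{thm:CQY}.

\begin{theorem}\label{thm:main}(Theorem 1.2 in \cite{Li})
Let $g=e^{2u}|dx|^2$ be a complete metric on $\mr^n$, $n\geq4$ even, with finite total Q-curvature.
\begin{enumerate}
\item If $R_g\geq0$ near infinity, then $0\leq\alpha_0\leq1$.
\item If $R_g(x)\geq c|x|^{-p}$ near infinity, where $c>0$ and $p\geq0$, then
$$\max\Big\{0,1-\frac p2\Big\}\leq\alpha_0\leq1.$$
In particular, $\alpha_0=1$ if $R_g\geq c>0$ near infinity.
\end{enumerate}
\end{theorem}

The earlier proofs known to us all go through the notion of a normal metric, which comes from Finn \cite{Fin}. A metric with finite total Q-curvature is \emph{normal} if, for some constant $C$,
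\begin{equation}\label{normal}
u(x)=\frac1{\gamma_n}\int_{\mr^n}\log\frac{|y|}{|x-y|}\,Q(y)e^{nu(y)}\,\ud y+C.
\end{equation}
In \cite{Li}, normality is quoted from \cite{CQY}, \cite{WW}. The spherical means of $u$, $\Delta u$ and $|\nabla u|^2$ are then computed asymptotically from \eqref{normal}, and the upper bound is quoted from Theorem \ref{thm:CQY}.

Two later papers shorten parts of this route. Li, Wei and Xu \cite[Section 3]{LWX}, whose work is the closest to ours, use the superharmonicity of $e^{\frac{n-2}2u}$ to bound the growth of $u$. They obtain normality from a Liouville theorem for polyharmonic functions and $\alpha_0\geq0$ from the asymptotics of the logarithmic potential, and they too quote Theorem \ref{thm:CQY}. In \cite[Section 2]{Li2}, Li proves $\alpha_0\leq1$ for complete normal metrics by estimating the exponential of the potential along a ray.

Our proof needs no normality, no Liouville theorem and no asymptotics of potentials. We follow the single quantity
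$$\um(r):=\min_{|x|\leq r}u(x).$$
The mean value inequality shows that averages of $u$ over $B_r$ differ from $\um(r)$ by a bounded amount. One integration by parts expresses such an average through $Qe^{nu}$. Together they give
\begin{equation}\label{key}
\lim_{r\to\infty}\frac{\um(r)}{\log r}=-\alpha_0.
\end{equation}
Each inequality in Theorem \ref{thm:main} then becomes a simple bound for $\um(r)$. For instance, $\alpha_0\geq0$ comes from $\um(r)\leq u(0)$. The only facts we quote are the fundamental solution of $(-\Delta)^{\frac n2}$ and the minimum principle and mean value inequality for superharmonic functions.

The same argument covers incomplete metrics.

\begin{theorem}\label{thm:incomplete}(Theorem 1.4 in \cite{Li})
Let $g=e^{2u}|dx|^2$ be a metric on $\mr^n$, $n\geq4$ even, with finite total Q-curvature and with $R_g\geq0$ near infinity. Then
$$0\leq\alpha_0\leq2\qquad\text{and}\qquad\liminf_{|x|\to\infty}\frac{u(x)}{\log|x|}=-\alpha_0.$$
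\end{theorem}

We also reprove two further results of \cite{Li}. The first concerns four-manifolds with simple ends, which are defined in Section \ref{sec:ends}. Li derives it from the isoperimetric formula of \cite{CQY2}. We need only Theorem \ref{thm:main} and the Chern-Gauss-Bonnet formula for closed manifolds.

\begin{theorem}\label{thm:ends}(Theorem 1.3 in \cite{Li})
Let $(M^4,g)$ be complete, with finite total Q-curvature and with $l$ conformally flat simple ends. Let $W$ be its Weyl tensor. If $R_g\geq0$ on the ends, then
$$\chi(M)-l\leq\frac1{32\pi^2}\int_M\left(|W|^2+4Q_g\right)\ud\mu_g\leq\chi(M).$$
If $R_g\geq c>0$ on the ends, the second inequality is an equality.
\end{theorem}

The second concerns Li's conformal mass
$$m_c(g):=\frac1{(n-1)(n-2)|\ms^{n-1}|}\inf_{z\in\mr^n}\liminf_{r\to\infty}r^{3-n}\int_{\partial B_r(z)}R_ge^{2u}\,\ud\sigma.$$

\begin{theorem}\label{thm:mass}(Theorem 1.11 in \cite{Li})
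Let $g=e^{2u}|dx|^2$ be a metric on $\mr^n$, $n\geq4$ even, with finite total Q-curvature. Then $g$ is normal exactly when $m_c(g)>-\infty$, and in that case $m_c(g)=\alpha_0(2-\alpha_0)$.
\end{theorem}

The paper is arranged as follows. Section \ref{sec:min} establishes \eqref{key}, and Section \ref{sec:main} deduces Theorems \ref{thm:main} and \ref{thm:incomplete}. These two sections contain the whole proof of the main theorem. Theorems \ref{thm:ends} and \ref{thm:mass} are proved in Sections \ref{sec:ends} and \ref{sec:mass}.

\section{Estimates for the minimum of the conformal factor}\label{sec:min}

We write $B_r=B_r(0)$ and
$$f:=Qe^{nu},\qquad k:=\frac{n-2}2\geq1,\qquad U:=e^{ku}.$$
The letter $C$ denotes positive constants, which may depend on $u$ but not on $r$. The scalar curvature of $g$ is given by
\begin{equation}\label{scalar}
\frac{R_ge^{2u}}{2(n-1)}=-\Delta u-k|\nabla u|^2=\frac{-\Delta U}{kU}.
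\end{equation}

The first lemma involves only the scalar curvature. The barrier argument for \eqref{bounds} appears in \cite[Section 3]{LWX}, and \eqref{harnack} is a form of the classical weak Harnack inequality.

\begin{lemma}\label{lem:harnack}
If $R_g\geq0$ near infinity, then for all $r\geq1$,
\begin{gather}
-2\log r-C\leq\um(r)\leq u(0),\label{bounds}\\
\int_{B_r}e^{k(u-\um(r))}\,\ud x\leq Cr^n.\label{harnack}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{scalar}, $U$ is superharmonic on some region $|x|\geq r_0>0$. Choose $\varepsilon>0$ so that $U-\varepsilon|x|^{2-n}\geq0$ on $|x|=r_0$. This difference is superharmonic and has non-negative lower limit at infinity, so it is non-negative for $|x|\geq r_0$ by the minimum principle. Hence
$$b(x):=(1+|x|^2)^{-k}\leq CU(x)\quad\text{on }\mr^n,$$
which gives the first inequality in \eqref{bounds}. The second is trivial.

Since $-\Delta b=n(n-2)(1+|x|^2)^{-k-2}>0$, the function $V:=U+Ab$ is superharmonic on all of $\mr^n$ for a large constant $A$. It satisfies $U\leq V\leq CU$. Take $z\in\overline{B_r}$ with $u(z)=\um(r)$. As $B_r\subset B_{2r}(z)$, the mean value inequality gives
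$$\int_{B_r}U\,\ud x\leq\int_{B_{2r}(z)}V\,\ud x\leq|B_{2r}|\,V(z)\leq Cr^ne^{k\um(r)}.$$
This is \eqref{harnack}.
\end{proof}

Because $u\geq\um(r)$ on $B_r$ and $t\leq e^t\leq e^{kt}$ for $t\geq0$, the estimate \eqref{harnack} implies
\begin{equation}\label{harnack2}
\int_{B_r}|u-\um(r)|\,\ud x\leq\int_{B_r}e^{u-\um(r)}\,\ud x\leq Cr^n.
\end{equation}

The second lemma involves only the Q-curvature. It is the standard parametrix identity, and plays the part of Jensen's formula in the plane. Fix a radial $\zeta\in C_c^\infty(B_1)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $B_{1/2}$, and put
$$H(x):=\frac{\zeta(x)}{\gamma_n}\log\frac1{|x|}\geq0.$$

\begin{lemma}\label{lem:green}
There is $\rho\in C_c^\infty(B_1)$ with $\int\rho\,\ud x=1$ such that, for all $z\in\mr^n$ and $r>0$,
\begin{equation}\label{green}
u(z)-\int_{B_1}u(z+rx)\rho(x)\,\ud x=\int_{\mr^n}H\Big(\frac{y-z}r\Big)f(y)\,\ud y.
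\end{equation}
\end{lemma}

\begin{proof}
The function $\gamma_n^{-1}\log\frac1{|x|}$ is a fundamental solution of $(-\Delta)^{\frac n2}$. Hence $(-\Delta)^{\frac n2}H=\delta_0-\rho$ for some $\rho\in C_c^\infty(B_1)$. This is an identity between compactly supported distributions, so it may be tested against any smooth function. The constant $1$ gives $\int\rho\,\ud x=1$, and the function $x\mapsto u(z+rx)$ gives \eqref{green}.
\end{proof}

\begin{prop}\label{prop:key}
If $g$ has finite total Q-curvature and $R_g\geq0$ near infinity, then $\um(r)=(-\alpha_0+o(1))\log r$ as $r\to\infty$.
\end{prop}

\begin{proof}
Since $\rho$ is bounded and has integral one, \eqref{harnack2} shows that
$$\int_{B_1}u(rx)\rho(x)\,\ud x=\um(r)+O(1).$$
So \eqref{green} with $z=0$ becomes
\begin{equation}\label{jensen}
-\um(r)=\int_{\mr^n}H\Big(\frac yr\Big)f(y)\,\ud y+O(1).
\end{equation}
For $y\neq0$ and $r\geq e$, the quantity
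$$\frac{\gamma_nH(y/r)}{\log r}=\zeta\Big(\frac yr\Big)\Big(1-\frac{\log|y|}{\log r}\Big)$$
lies between $0$ and $1+\log^+\frac1{|y|}$, and it tends to $1$ as $r\to\infty$. The function $f$ is integrable and is bounded near the origin. Dividing \eqref{jensen} by $\log r$, we conclude by dominated convergence.
\end{proof}

\section{Bounds for the Q-curvature integral}\label{sec:main}

\noindent{\bf Proof of Theorem \ref{thm:main}:}

In both parts $R_g\geq0$ near infinity, so Lemma \ref{lem:harnack} and Proposition \ref{prop:key} apply.

\smallskip
Part (1). The bound $\um(r)\leq u(0)$ gives $\alpha_0\geq0$.

For the upper bound, we integrate the $g$-length of the rays $\{t\theta:t\geq1\}$ over $\theta\in\ms^{n-1}$. Splitting into dyadic annuli and using \eqref{harnack2}, we find
\begin{align*}
\int_{\ms^{n-1}}\int_1^\infty e^{u(t\theta)}\,\ud t\,\ud\sigma(\theta)&=\int_{|x|\geq1}\frac{e^{u}}{|x|^{n-1}}\,\ud x\\
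&\leq C\sum_{j\geq1}2^je^{\um(2^j)}=C\sum_{j\geq1}2^{j(1-\alpha_0+o(1))}.
\end{align*}
If $\alpha_0>1$, the series converges and some ray has finite length, contrary to completeness. Hence $\alpha_0\leq1$.

\smallskip
Part (2). Fix a non-zero function $\eta\geq0$ in $C_c^\infty(B_1\setminus\overline{B_{1/2}})$. For large $r$, \eqref{scalar} and the hypothesis give
$$-\Delta U=\frac{k}{2(n-1)}R_ge^{(k+2)u}\geq C^{-1}r^{-p}e^{(k+2)\um(r)}\quad\text{on }B_r\setminus B_{r/2}.$$
Multiply by $\eta(x/r)$, integrate by parts, and apply \eqref{harnack}:
$$r^{n-p}e^{(k+2)\um(r)}\leq Cr^{-2}\int_{B_r}U(x)\,\big|(\Delta\eta)(x/r)\big|\,\ud x\leq Cr^{n-2}e^{k\um(r)}.$$
Thus $2\um(r)\leq(p-2)\log r+C$, and so $\alpha_0\geq1-\frac p2$. Together with Part (1), this proves Part (2). \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{thm:incomplete}:}

Proposition \ref{prop:key} and \eqref{bounds} give $0\leq\alpha_0\leq2$. Since $u(x)\geq\um(|x|)$, the lower limit of $u(x)/\log|x|$ is at least $-\alpha_0$. By \eqref{harnack2}, every annulus $B_r\setminus B_{r/2}$ with $r\geq1$ contains a point where $u\leq\um(r)+C$. So the lower limit equals $-\alpha_0$. \qed

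\begin{remark}
In Theorems \ref{thm:main} and \ref{thm:incomplete}, it suffices to assume that one of $f^+$, $f^-$ is integrable. Indeed, \eqref{jensen} was derived without any integrability, and with \eqref{bounds} it gives
$$-C\leq\int_{\mr^n}H\Big(\frac yr\Big)(f^+-f^-)\,\ud y\leq2\log r+C.$$
Divide by $\log r$. Dominated convergence for the integrable part and Fatou's lemma for the other part show that $f\in L^1(\mr^n)$. The case $f^-\in L^1$ recovers \cite[Theorem 1.1]{LWX}. See \cite{MQ} for earlier results under this hypothesis in dimension four.
\end{remark}

\section{Four-manifolds with simple ends}\label{sec:ends}

As in \cite{CQY2} and \cite{Li}, a manifold $(M^4,g)$ has $l$ conformally flat simple ends if it is obtained from a compact manifold by attaching, along its boundary components, ends of the form
$$(E_i,g)=(\mr^4\setminus B_1,\,e^{2w_i}|dx|^2),\qquad 1\leq i\leq l.$$
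Here $Q_g=-\frac16(\Delta_gR_g-R_g^2+3|Ric_g|^2)$, and finite total Q-curvature means $Q_g\in L^1(M,g)$. On $E_i$ we have $W=0$ and $Q_g\,\ud\mu_g=\Delta^2w_i\,\ud x$. On a closed four-manifold, the Chern-Gauss-Bonnet formula says that the integral of $|W|^2+4Q$ equals $32\pi^2$ times the Euler characteristic. Note that $\gamma_4=8\pi^2$.

\bigskip
\noindent{\bf Proof of Theorem \ref{thm:ends}:}

Choose $u_i\in C^\infty(\mr^4)$ with $u_i=w_i$ for $|x|\geq2$. The metric $e^{2u_i}|dx|^2$ on $\mr^4$ is complete and has finite total Q-curvature. By Theorem \ref{thm:main},
$$\alpha_i:=\frac1{8\pi^2}\int_{\mr^4}\Delta^2u_i\,\ud x\in[0,1],$$
and $\alpha_i=1$ if $R_g\geq c>0$ on $E_i$.

Next choose $v_i\in C^\infty(\mr^4)$ equal to $u_i$ on $B_3$ and to $\log\frac2{1+|x|^2}$ outside $B_4$. It differs from the conformal factor of the round sphere by a compactly supported function, so $\int_{\mr^4}\Delta^2v_i\,\ud x=16\pi^2$. On each end, replace $w_i$ by $v_i$ for $|x|\geq2$ and add the point at infinity. This produces a smooth closed Riemannian manifold with Euler characteristic $\chi(M)+l$. Applying the Chern-Gauss-Bonnet formula to it, we obtain
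\begin{align*}
\frac1{32\pi^2}\int_M\left(|W|^2+4Q_g\right)\ud\mu_g&=\chi(M)+l+\frac1{8\pi^2}\sum_{i=1}^l\int_{\mr^4}\Delta^2(u_i-v_i)\,\ud x\\
&=\chi(M)-\sum_{i=1}^l(1-\alpha_i).
\end{align*}
Both assertions follow. \qed

\section{Normality and the conformal mass}\label{sec:mass}

Normality also follows directly from Lemma \ref{lem:green}, by letting $r\to\infty$ in the difference of \eqref{green} at two points.

\bigskip
\noindent{\bf Proof of Theorem \ref{thm:mass}:}

Suppose first that $m_c(g)>-\infty$. Then $\int_{\partial B_t}R_ge^{2u}\,\ud\sigma\geq-Ct^{n-3}$ for large $t$, and hence for all $t>0$ by smoothness. Multiply \eqref{scalar} by the square of the radial function $\zeta_r(x):=\zeta(x/r)$ and integrate by parts:
$$k\int_{\mr^n}\zeta_r^2|\nabla u|^2\,\ud x\leq Cr^{n-2}+2\int_{\mr^n}\zeta_r|\nabla u||\nabla\zeta_r|\,\ud x.$$
Young's inequality gives $\int_{B_{r/2}}|\nabla u|^2\,\ud x\leq Cr^{n-2}$. Therefore $\int_{B_r}|\nabla u|\,\ud x\leq Cr^{n-1}$ for all $r>0$.

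Fix $z\in\mr^n$, let $r>6|z|+2$, and subtract \eqref{green} at $0$ from \eqref{green} at $z$:
\begin{align*}
u(z)-u(0)={}&\int_{B_1}\big(u(z+rx)-u(rx)\big)\rho(x)\,\ud x\\
&+\int_{\mr^n}\Big(H\Big(\frac{y-z}r\Big)-H\Big(\frac yr\Big)\Big)f(y)\,\ud y.
\end{align*}
The first integral is bounded in absolute value by $C|z|r^{-n}\int_{B_{2r}}|\nabla u|\,\ud x\leq C|z|/r$. The kernel in the second equals $\gamma_n^{-1}\log\frac{|y|}{|y-z|}$ whenever $|y|,|y-z|<r/2$, and in particular for $|y|\leq2|z|+1$. For $|y|>2|z|+1$ it is bounded independently of $r$, because $|\nabla H(x)|\leq C/|x|$. Letting $r\to\infty$, dominated convergence yields \eqref{normal}.

Conversely, suppose that $g$ is normal. Put $K(x):=x/|x|^2$ and $\ud\nu:=\gamma_n^{-1}f\,\ud y$, a finite signed measure of total mass $\alpha_0$. Differentiating \eqref{normal}, we have for $z\in\mr^n$ and $\theta\in\ms^{n-1}$
\begin{align*}
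-r\nabla u(z+r\theta)&=\int_{\mr^n}K\Big(\theta-\frac{y-z}r\Big)\,\ud\nu(y),\\
-r^2\Delta u(z+r\theta)&=(n-2)\int_{\mr^n}\Big|K\Big(\theta-\frac{y-z}r\Big)\Big|^2\,\ud\nu(y).
\end{align*}
The functions $\theta\mapsto K(\theta-w)$, $w\in\mr^n$, are uniformly bounded in $L^2(\ms^{n-1})$. This holds because $|\theta-w|\geq\frac12\big|\theta-\frac w{|w|}\big|$ for $w\neq0$, and $2<n-1$. As $w\to0$, they converge uniformly to $\theta$. By Minkowski's inequality and dominated convergence in $y$, as $r\to\infty$,
\begin{align*}
-r\nabla u(z+r\theta)&\to\alpha_0\theta&&\text{in }L^2(\ms^{n-1}),\\
-r^2\Delta u(z+r\theta)&\to(n-2)\alpha_0&&\text{in }L^1(\ms^{n-1}).
\end{align*}
Inserting these limits into \eqref{scalar}, we find for every $z$ that
$$\lim_{r\to\infty}r^{3-n}\int_{\partial B_r(z)}R_ge^{2u}\,\ud\sigma=(n-1)(n-2)|\ms^{n-1}|\,\alpha_0(2-\alpha_0).$$
Hence $m_c(g)=\alpha_0(2-\alpha_0)>-\infty$. \qed

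\end{document}
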